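\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dA}{{\cal A}}
\newcommand{\dB}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{{\bf R}}
\newcommand{\Rd}{\R^{1+s}}
\newcommand{\gO}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cid}{{\bf C}\,{\rm id}}
\newcommand{\Halmos}{\quad\hfill$\Box$\par\medskip}
\newenvironment{stm}{\begin{quote}\itshape}{\end{quote}}

\title{Intersections of Wedge Algebras\\ and the Localization of Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuckert's empty-intersection theorem is extended from local observables to
all bounded operators, for every finite family of wedges outside two
explicit exceptional classes. Both classes contain counterexamples for the
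free field. For nets with wedge duality and wedge additivity, it is
determined exactly for which finite families of overlapping wedges the
intersection of the algebras is always the algebra of the intersection.
Finally, a Poincar\'e covariant, Haag dual net with the Reeh-Schlieder
property is constructed in which two local observables with spacelike
separated localization regions do not commute.
\end{abstract}

\section{Introduction}

A net of local observables \cite{Haa92} specifies what can be measured in a
given region of Minkowski spacetime $\Rd$. To find out where a given
operator $A$ is measured, one intersects the regions whose algebras contain
it. Extending a theorem of Landau \cite{Lan69}, Kuckert \cite{Kuc00} showed
for $s\geq2$ that finitely many wedges whose closures have no common point
share no nontrivial {\em local} observable. This yields a nonempty
localization region $L(A)$ for each such observable. He also proved that
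local observables with spacelike separated localization regions commute if
the net has wedge duality and wedge additivity.

Two questions remain. Does the empty-intersection theorem hold for
operators that are not known beforehand to be local? And is additivity
needed for the commutation property? On the second point, \cite{Kuc00}
gives a criterion but no net that violates it. Both questions are answered
here.

Section \ref{prelim} singles out two kinds of families of wedges, {\em
pencils} and {\em spirals}, and calls all other families {\em regular}. For
$s\geq3$ a generic family is regular, and for local observables one may
always assume regularity. The main tool is a support theorem for commutator
functions that vanish in the causal complements of a regular family.

In Section \ref{empty}, the empty-intersection theorem is proved for
regular families and arbitrary bounded operators. Some restriction on the
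family is unavoidable. The free field has three wedges whose closures have
no common point, although the vacuum is cyclic for the intersection of
their algebras. For wedges in general position, the directions that allow
this are determined exactly. Section \ref{nonempty} treats wedges that do
have a common point, and there the classification is complete. In Section
\ref{nonlocal} it is shown that the commutation property can fail without
additivity, even under Poincar\'e covariance and Haag duality. The
Conclusion compares these results with related work.

\section{Preliminaries}\label{prelim}

\subsection{Notation and assumptions}

Throughout, $s\geq2$. The Minkowski product is
$xy=x_0y_0-\vec x\cdot\vec y$, the open forward cone is $V_+$, and
$\ov V:=\ov V_+\cup(-\ov V_+)$. The interior of the causal complement of a
region $R$ is $R'$, and $P_\eps$ is the double cone
$\{|x_0|+|\vec x|<\eps\}$.

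The net $\dA$ assigns unital C$^*$-algebras on a Hilbert space to bounded
open regions, and is isotonous and local. The algebra of an unbounded open
region is generated by those of its bounded open subregions. The standing
assumptions are those of \cite{Kuc00}:
\begin{quote}
{\bf (A)} $\dA$ is covariant under a strongly continuous unitary
representation $U$ of the translations.

{\bf (B)} The spectrum of $U$ lies in $\ov V_+$.

{\bf (C)} Up to a phase, there is exactly one invariant unit vector $\gO$,
and it is cyclic for the net.

{\bf (D) Reeh-Schlieder property.} $\gO$ is cyclic for the algebra of each
nonempty open region.
\end{quote}
Two more conditions are used only where this is stated:
\begin{quote}
{\bf (E) Wedge duality.} $\dA(W')'=\dA(W)''$ for each wedge $W$.

{\bf (F) Wedge additivity.}
$\dA(W)''\subset\big(\bigcup_{x\in W}\dA(x+P_\eps')'\big)''$ for each wedge
$W$ and each $\eps>0$.
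\end{quote}

Let $S:=\{n:n^2=0,\ n_0=1\}$ be the sphere of future lightlike directions.
Any three distinct points of $S$ are linearly independent. Wedges and their
causal complements have the form
\begin{align*}
W(\ell,a;k,b)&:=\{x:\ell x<a,\ kx>b\},\\
W'(\ell,a;k,b)&:=\{x:\ell x>a,\ kx<b\},
\end{align*}
with distinct {\em normals} $\ell,k\in S$. The second notation is also used
for $\ell=k$. In explicit examples the normals are not rescaled to lie in
$S$. For $W=W(\ell,a;k,b)$ put
$W^\eps:=W(\ell,a+\eps\ell_0;k,b-\eps k_0)$. Then $x+P_\eps\subset W'$ for
all $x\in(W^\eps)'$.

For a finite family $W_\nu=W(\ell_\nu,a_\nu;k_\nu,b_\nu)$ write
$$K:=\bigcap_\nu\ov{W_\nu},\qquad K^\eps:=\bigcap_\nu\ov{W_\nu^\eps},\qquad
W'_{\mu\nu}:=W'(\ell_\mu,a_\mu;k_\nu,b_\nu).$$
If $\ell_\mu\neq k_\nu$, then $W'_{\mu\nu}$ is the causal complement of a
wedge $W_{\mu\nu}$ whose closure contains $K$. Three geometric facts will
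be needed.
\begin{quote}
{\bf (G1)} If the chords $[\ell_1,\ell_2]$ and $[k_1,k_2]$ of $S$ are
disjoint, then $W_1'$ meets $W_2'$. Indeed, some $x$ has $\ell_ix>0>k_ix$
for $i=1,2$, and its large multiples lie in both sets. The chords are
disjoint, in particular, if the four normals are linearly independent.

{\bf (G2)} By Farkas' lemma, $K=\emptyset$ implies $K^\eps=\emptyset$ for
small $\eps$, and $\emptyset\neq K\subset\ov W$ implies
$K^\eps\subset\ov{W^{c\eps}}$ with $c$ independent of $\eps$.

{\bf (G3)} If a convex set is spacelike to a double cone $Q$, it lies in
$\ov W$ for some wedge $W$ with $Q\subset W'$ (\cite{TW97}, Prop.~3.1; see
\cite{Kuc00}, Sect.~2.1).
\end{quote}

\subsubsection{Definition}
\begin{quote}
(i) A finite family of wedges is a {\bf pencil} if some $n\in S$ is a
normal of every member and occurs both among the $\ell_\nu$ and among the
$k_\nu$.

(ii) It is a {\bf spiral} if all normals lie on one circle in $S$ and, for
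one of its orientations, some point lies on an open arc $(\ell_\mu,k_\nu)$
with $\ell_\mu\ne k_\nu$, but on none of the open arcs
$(\ell_\rho,k_\rho)$.

(iii) It is {\bf regular} if it is neither a pencil nor a spiral.
\end{quote}
These notions depend on the normals only. A family is regular as soon as it
contains one of the following:
\begin{quote}
{\bf (R1)} two wedges whose four normals are linearly independent;

{\bf (R2)} translates of the four wedges $\{\pm x_j>|x_0|\}$, $j=1,2$.
\end{quote}
In the second case there is no common normal, and the four arcs cover their
circle in either orientation.

\subsection{Commutator functions that vanish in wedges}

By a {\em commutator function} we mean any function
$f(x)=\int e^{ipx}\,d\varrho(p)$, where $\varrho$ is a finite complex
measure on $\ov V$. For all bounded operators $A$ and $B$,
$$f_{A,B}(x):=\langle\gO,[A,U(x)BU(-x)]\gO\rangle$$
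is of this kind. Following Dyson \cite{Dys58}, extend $f$ to the continuous
solution
$$u(x,\sigma):=\int e^{ipx}\cos\big(\sigma\sqrt{p^2}\big)\,d\varrho(p)$$
of the wave equation on $\Rd\times\R$. We use the classical double cone
theorem: a solution of the wave equation that vanishes near a timelike
curve from $q_-$ to $q_+$ vanishes in the double cone with these tips
(\cite{Bor61,Ara63a}; cf.\ \cite{Kuc00}, Lemma 2.2.2).

\subsubsection{Lemma}\label{exchange}
\begin{stm}
If $f$ vanishes in $W_1'$ and in $W_2'$, and if these two sets meet, then
$u$ vanishes in $W_{12}'\times\R$. The cases $W_1=W_2$ and $\ell_1=k_2$ are
included.
\end{stm}
{\bf Proof.} Convolving $f$ with a test function of small support changes
the constants $a_i,b_i$ arbitrarily little, so we may assume $u$ to be
smooth. Both $u$ and $\partial_\sigma u$ vanish on
$(W_1'\cup W_2')\times\{0\}$. By Holmgren's theorem, $u$ vanishes near this
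set.

Fix $y\in W_1'\cap W_2'$ and $(x,\sigma)\in W_{12}'\times\R$. Choose
$\alpha,\beta>0$ with
$$a_1<\ell_1y-\alpha<\ell_1x,\qquad k_2x<k_2y+\beta<b_2.$$
For $t>0$ put $q_-:=y-\alpha e_0-t\ell_1$ and $q_+:=y+\beta e_0+tk_2$,
where $e_0$ is the unit time vector. The segments $[q_-,y]\subset W_1'$ and
$[y,q_+]\subset W_2'$ are timelike, and the corner at $y$ can be rounded
off. So $u$ vanishes in the double cone with tips $(q_\pm,0)$. For large
$t$, the vectors $x-q_-$ and $q_+-x$ are future directed, and their squares
tend to $+\infty$ with $t$. Hence this double cone eventually contains
$(x,\sigma)$.
\Halmos

The next lemma takes the place of the Jost-Lehmann-Dyson representation. It
uses the familiar splitting of a commutator into a retarded and an advanced
part.

\subsubsection{Lemma}\label{split}
\begin{stm}
If $u$ vanishes in $W'_{\mu\nu}\times\R$ for all indices $\mu,\nu$ of a
finite family, then $f$ vanishes outside $K+\ov V$.
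\end{stm}
{\bf Proof.} Put $C_+:=\bigcap_\nu\{k_\nu x\geq b_\nu\}$ and
$C_-:=\bigcap_\nu\{\ell_\nu x\leq a_\nu\}$. Then $K=C_+\cap C_-$, and $u$
is supported in $(C_+\cup C_-)\times\R$. It suffices to show that
$K\pm\ov V_+$ is closed and that $u_\pm:=1_{C_\pm}u$ is supported in
$(K\pm\ov V_+)\times\R$. By symmetry we consider the upper sign.

Suppose all $k_\nu$ equal one vector $k$. For $x\in C_+$ one then has
$x-tk\in K$ for large $t$. So $K+\ov V_+=C_+$, and there is nothing to
prove.

Otherwise $\sum_\nu k_\nu$ is timelike, and $C_+$ lies in the future of a
spacelike hyperplane. Therefore $K+\ov V_+$ is closed, and
$u_+=E_{\rm ret}*\Box u_+$, where $E_{\rm ret}$ is the retarded fundamental
solution. Now $u_+=0$ off $C_+\times\R$, and $u_+=u$ off $C_-\times\R$. So
$\Box u_+$ is supported in $K\times\R$. Since $E_{\rm ret}$ is supported in
the closed forward cone, the claim follows.
\Halmos

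Let $D$ be the set of pairs $(\ell,k)$ of distinct points of $S$ such that
$f$ vanishes in $W'(\ell,a;k,b)$ for {\em some} $a$ and $b$.

\subsubsection{Lemma}\label{rule}
\begin{stm}
(i) If $(\ell,k),(\ell',k')\in D$ and the chords $[\ell,\ell']$ and
$[k,k']$ are disjoint, then $(\ell,k')\in D$ and $(\ell',k)\in D$.

(ii) If $f$ vanishes in $W_\mu'$ and $W_\nu'$, and if
$(\ell_\mu,k_\nu)\in D$, then $u$ vanishes in $W'_{\mu\nu}\times\R$.
\end{stm}
{\bf Proof.} Statement (i) combines (G1) with Lemma \ref{exchange}. For
(ii), let $f$ vanish in $W'(\ell_\mu,a;k_\nu,b)$. This set meets $W_\mu'$
by (G1), so $f$ vanishes in $W'(\ell_\mu,a_\mu;k_\nu,b)$. The latter set
meets $W_\nu'$ by (G1), and Lemma \ref{exchange} applies once more.
\Halmos

\subsubsection{Theorem (support theorem)}\label{support}
\begin{stm}
If a commutator function vanishes in $W_\nu'$ for all members $W_\nu$ of a
regular family, then it vanishes outside $K+\ov V$. In particular, it is
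zero if $K=\emptyset$.
\end{stm}
{\bf Proof.} If all $\ell_\nu$ coincide, or all $k_\nu$ do, the $W_\nu'$
meet pairwise by (G1), and Lemmas \ref{exchange} and \ref{split} apply.
Exclude these cases. As the family is not a pencil, no point of $S$ is then
a normal of all members. We claim that
\begin{equation}\label{claim}
(\ell_\mu,k_\nu)\in D\quad\mbox{whenever }\ell_\mu\neq k_\nu .
\end{equation}
Granting this, $u$ vanishes in $W'_{\mu\nu}\times\R$ for these indices, by
Lemma \ref{rule} (ii). Suppose that $\ell_\mu=k_\nu=n$ and
$W'_{\mu\nu}\neq\emptyset$, i.e., $a_\mu<b_\nu$. Choose $\rho$ with
$n\notin\{\ell_\rho,k_\rho\}$. The sets $W'_{\mu\rho}$ and $W'_{\rho\nu}$
meet, because $n,\ell_\rho,k_\rho$ are independent. So Lemma \ref{exchange}
covers $W'_{\mu\nu}$ as well, and Lemma \ref{split} gives the theorem. It
remains to prove (\ref{claim}).

\medskip\noindent
{\em Case 1: $D$ contains pairs $(\ell,k)$ and $(\ell',k')$ that span a
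four-dimensional space $E$.} By (G1) and Lemmas \ref{exchange} and
\ref{split}, $f$ vanishes outside $K_0+\ov V$ for some set $K_0$ on which
$\ell,\ell',-k,-k'$ are bounded above. Let $\Gamma$ be the open cone in $E$
generated by these four vectors. If $\ell_*\in S\cap\Gamma$ and
$k_*\in S\cap(-\Gamma)$, then $K_0$ lies in a wedge with these normals, so
$(\ell_*,k_*)\in D$.

The cone $\Gamma$ is convex and does not contain $0$. It contains future
timelike vectors near $\ell+\ell'$ and spacelike vectors near $\ell-k$.
Hence $S\cap\Gamma$ is a nonempty open subset of the two-sphere $S\cap E$,
and so is $S\cap(-\Gamma)$. Such a set is not covered by finitely many
subspaces of dimension at most three. One can thus choose first $\ell_*$
and then $k_*$ such that they form an independent quadruple with each of
the pairs $(\ell_\mu,k_\mu)$, $(\ell_\nu,k_\nu)$ and $(\ell_\mu,k_\nu)$.
Lemma \ref{rule} (i) now puts $(\ell_\mu,k_*)$, $(\ell_*,k_\nu)$, and
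finally $(\ell_\mu,k_\nu)$ into $D$.

\medskip\noindent
{\em Case 2: the normals span at least four dimensions.} Let $\Pi_\rho$ be
the plane spanned by $\ell_\rho$ and $k_\rho$. By Case 1 we may assume that
any two of these planes share a line. Such planes either span at most three
dimensions or all contain one vector $v\neq0$, so the latter holds. As
there is no common normal, $v$ is not lightlike. Thus
$v=\alpha_\rho\ell_\rho+\beta_\rho k_\rho$ with
$\alpha_\rho\beta_\rho\neq0$.

Choose $\Pi_1,\Pi_2,\Pi_3$ spanning four dimensions, numbered such that
$\alpha_1\alpha_2>0$. Up to a factor, the only linear relation between
$\ell_1,k_1,\ell_2,k_2$ is
$$\alpha_1\ell_1+\beta_1k_1-\alpha_2\ell_2-\beta_2k_2=0.$$
Here $\ell_1$ and $\ell_2$ have coefficients of opposite signs. So
$[\ell_1,\ell_2]$ and $[k_1,k_2]$ are disjoint, and $(\ell_1,k_2)\in D$.
The span of $\ell_1,k_2,\ell_3,k_3$ contains $v$, hence all three planes.
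So Case 1 applies.

\medskip\noindent
{\em Case 3: the normals lie on a circle.} Suppose that
$\ell_\mu\neq k_\nu$ and $(\ell_\mu,k_\nu)\notin D$. Then
$\ell_\mu\ne\ell_\nu$. Orient the circle and parametrize it by $[0,1)$ such
that $0=\ell_\mu<\ell_\nu<k_\nu$. Let $k'$ be the largest of the points
$k_\rho$ with $(\ell_\mu,k_\rho)\in D$; one such point is $k_\mu$. By Lemma
\ref{rule} (i), the chords $[\ell_\mu,\ell_\nu]$ and $[k',k_\nu]$ must
meet, so $0<k'\leq\ell_\nu$. Thus $k'$ lies on the arc $(\ell_\mu,k_\nu)$.
As the family is not a spiral, $k'$ lies on some arc $(\ell_\rho,k_\rho)$.

If $k_\rho>k'$, the chords $[\ell_\mu,\ell_\rho]$ and $[k',k_\rho]$ are
disjoint. Then $(\ell_\mu,k_\rho)\in D$, against the choice of $k'$.
Otherwise
$$\ell_\mu\leq k_\rho<\ell_\rho<k'\leq\ell_\nu<k_\nu .$$
Lemma \ref{rule} (i), applied to $(\ell_\rho,k_\rho)$ and
$(\ell_\nu,k_\nu)$, gives $(\ell_\rho,k_\nu)\in D$. Applied to
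$(\ell_\mu,k')$ and $(\ell_\rho,k_\nu)$, it gives $(\ell_\mu,k_\nu)\in D$,
which is again a contradiction.
\Halmos

\subsection{Multipliers for the free field}\label{free}

Let $\dA_0$ be the net of the free scalar field of mass $m>0$. It satisfies
(A)--(F). Its one-particle space $\mathfrak h$ is the $L^2$-space of the
positive mass shell. Let $H(R)$ be the closed real span of the vectors
$\hat g(p)=\int e^{ipx}g(x)\,dx$ with real $g\in C_c^\infty(R)$. It is
total in $\mathfrak h$ for each nonempty open $R$, and $\dA_0(R)''$ is
generated by the Weyl operators $e^{i\Phi(\xi)}$, $\xi\in H(R)$.

For any closed real subspace $H$ of a one-particle space, the von Neumann
algebra generated by its Weyl operators has three standard properties
\cite{Ara63b}. It contains $e^{i\Phi(\xi)}$ only if $\xi\in H$. The vacuum
is cyclic for it if $H$ is total. Its commutant is the algebra of
$H':=\{\eta:\im\langle\xi,\eta\rangle=0\mbox{ for all }\xi\in H\}$.

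Given normals $(\ell,k)$, write the points of the two-sheeted mass shell as
$$p=\tfrac12(\zeta\ell+\zeta'k)+p_\perp,\qquad \ell p_\perp=kp_\perp=0,\qquad
\zeta\zeta'=2(m^2-p_\perp^2)/(\ell k)>0,$$
and use $(\zeta,p_\perp)$ as coordinates. Let $W=W(\ell,0;k,0)$. The
Bisognano-Wichmann theorem \cite{BW75,BGL02} gives $H(W)'=H(W')$ and the
following description. A vector $\xi$ is in $H(W)$ if and only if, for
almost all $p_\perp$, it continues holomorphically to $\im\zeta<0$, with
$$\sup_{-\pi<\theta<0}\int\!\!\int_0^\infty|\xi(re^{i\theta},p_\perp)|^2
\,\frac{dr}r\,dp_\perp<\infty,\qquad
\xi(-r,p_\perp)=\ov{\xi(r,-p_\perp)}.$$

Call a function $M$ on the two-sheeted shell {\em admissible} for
$(\ell,k)$ if $M(-p)=\ov{M(p)}$ and if $M$ extends continuously to
$\im\zeta\leq0$, $\zeta\neq0$, holomorphically in $\zeta$ and with a
polynomial bound in the complex vector $p$. Such functions are variants of
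the multipliers of Longo and Witten \cite{LW11}. The point below is to find
a single multiplier that serves several wedges at once.

\subsubsection{Lemma}\label{mult}
\begin{stm}
(i) If $M$ is admissible for the normals of a wedge $W$, then
$M\hat g\in H(W)$ for all real $g\in C_c^\infty(W)$.

(ii) Let $M$ be bounded and nowhere zero. Suppose that the edge of each
$W_\nu$ contains a point $y_\nu$ such that $Me^{-ipy_\nu}$ is admissible
for $(\ell_\nu,k_\nu)$. Then $\gO$ is cyclic for
$\bigcap_\nu\dA_0(W_\nu^\eps)''$ for every $\eps>0$.
\end{stm}
{\bf Proof.} (i) After a translation, $W=W(\ell,0;k,0)$. Then
$|e^{ipx}|\leq1$ for $x\in W$ and $\im\zeta\leq0$. Integration by parts
shows that $\hat g$ decreases there faster than any power of $|p|$. So
$M\hat g$ fits the above description.

(ii) For real $g\in C_c^\infty(P_\eps)$, the function $g(\cdot-y_\nu)$ is
supported in $W_\nu^\eps$. By (i), $M\hat g$ lies in all $H(W_\nu^\eps)$.
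These vectors are total, since multiplication by $M$ is bounded and has
dense range.
\Halmos

We record the coordinates for two kinds of normals. Write
$p=(p_0,p_1,{\bf p})$ with ${\bf p}=(p_2,\dots,p_s)$, and put
$$n_\infty:=(1,-1,{\bf 0}),\qquad
n({\bf t}):=(1+|{\bf t}|^2,1-|{\bf t}|^2,2{\bf t}),\quad{\bf t}\in\R^{s-1}.$$
These vectors represent all points of $S$. For real $t$ let
$n(t):=n(t{\bf e}_2)$, where ${\bf e}_j$ is the unit vector along the
$p_j$-axis. Any oriented circle in $S$ with a marked point takes the form
$t\mapsto n(t)$, with marked point $n_\infty$, in suitable inertial
coordinates. On the two-sheeted shell define
$$\lambda:=p_0+p_1\neq0,\qquad\kappa:=(m^2+p_3^2+\dots+p_s^2)^{1/2},\qquad
z:=(p_2-i\kappa)/\lambda .$$

First let $(\ell,k)=(n(t_1),n(t_2))$ with real $t_1\ne t_2$. Then
$$p_\perp=(r(1+t_1t_2),\,r(1-t_1t_2),\,r(t_1+t_2),\,p_3,\dots,p_s),
\qquad r\in\R,$$
so that $\lambda=\zeta+\zeta'+2r$ and $p_2=t_1\zeta+t_2\zeta'+r(t_1+t_2)$.
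With $c:=r+i\kappa/(t_2-t_1)$, the shell condition reads
$\zeta\zeta'=|c|^2$. This gives
\begin{equation}\label{finite}
\lambda=\frac{(\zeta+c)(\zeta+\bar c)}{\zeta},\qquad
z=t_1+\frac{(t_2-t_1)\bar c}{\zeta+\bar c}.
\end{equation}
The pole $-\bar c$ of $z$ lies in the upper half plane if $t_1<t_2$, and in
the lower one if $t_1>t_2$.

Next let the normals be $n({\bf t})$ and $n_\infty$. Then
${\bf q}:={\bf p}-\lambda{\bf t}$ is a linear coordinate for $p_\perp$, and
$n({\bf t})p=(|{\bf q}|^2+m^2)/\lambda$. One has
\begin{equation}\label{infinite}
\zeta=\lambda\quad\mbox{if }k=n_\infty,\qquad
\zeta=(|{\bf q}|^2+m^2)/\lambda\quad\mbox{if }\ell=n_\infty .
\end{equation}
In both cases $1/\lambda$ is holomorphic in $\zeta\neq0$ and bounded by
$|n({\bf t})p|/m^2$.

\section{Results}

\subsection{The empty-intersection theorem for arbitrary operators}
\label{empty}

The main theorem of \cite{Kuc00} (Theorem 3.1.5 there) states that for
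$K=\emptyset$, every local observable in $\bigcap_\nu\dA(W_\nu')'$ is a
multiple of the identity. Its proof makes essential use of a double cone
whose algebra contains the observable. The support theorem makes this
unnecessary.

\subsubsection{Theorem (empty-intersection theorem)}\label{main}
\begin{stm}
If $(W_\nu)$ is a regular family with $\bigcap_\nu\ov{W_\nu}=\emptyset$,
then
$$\bigcap_\nu\dA(W_\nu')'=\cid .$$
\end{stm}
{\bf Proof.} Let $A$ be in the intersection, and choose $\eps>0$ with
$K^\eps=\emptyset$. For $B\in\dA(P_\eps)$, the function $f_{A,B}$ vanishes
in all $(W_\nu^\eps)'$. By Theorem \ref{support} it is zero, that is,
$$\langle A^*\gO,U(x)B\gO\rangle=\langle B^*\gO,U(-x)A\gO\rangle
\qquad\mbox{for all }x.$$
The two sides are Fourier transforms of measures on $\ov V_+$ and on
$-\ov V_+$, so both measures are concentrated at $0$. By (C),
$\langle A^*\gO,B\gO\rangle=\langle A^*\gO,\gO\rangle\langle\gO,B\gO\rangle$.
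By (D), $A^*\gO$ is a multiple of $\gO$. Since $\gO$ is separating for
$\dA(W_1')'$, the operator $A$ is a multiple of the identity.
\Halmos

Kuckert's theorem is a special case. If $A$ is local, one may add four
wedges as in (R2) that contain a double cone in which $A$ is localized, and
this makes any family regular.

To see how far regularity is needed, say that a family is in {\em general
position} if $\ell_\mu\neq k_\nu$ for all $\mu,\nu$. Call it a {\em long
spiral} if its normals lie on a circle which, after removal of another
point, can be identified with $\R$ in such a way that
\begin{equation}\label{long}
\ell_\nu<k_\nu\ \mbox{ for all }\nu,\qquad
k_\alpha<\ell_\beta<k_\gamma<\ell_\delta\ \mbox{ for some }
\alpha,\beta,\gamma,\delta .
\end{equation}

\subsubsection{Theorem}\label{sharp}
\begin{stm}
(i) The conclusion of Theorem \ref{main} holds for every family in general
position that has $K=\emptyset$ and is not a long spiral.

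(ii) The members of any long spiral can be translated such that
$K=\emptyset$ while $\gO$ is cyclic for $\bigcap_\nu\dA_0(W_\nu)''$.

(iii) For $s\geq3$ there is a pencil of four wedges, which is not a spiral,
with the same two properties.
\end{stm}
{\bf Proof.} (i) As in the preceding proof, it suffices to show that a
commutator function $f$ vanishing in all $W_\nu'$ is zero. The family is
not a pencil, so by Theorem \ref{support} we may assume it to be a spiral.
By general position, the points missed by all arcs $(\ell_\nu,k_\nu)$
include one that is not a normal. Cutting the circle there, one obtains
$\ell_\nu<k_\nu$ for all $\nu$.

The normals span three dimensions. By Helly's theorem, four of the
inequalities defining $K$ are already incompatible. By Farkas' lemma, a
nonnegative combination of their $\ell$'s equals a nonnegative combination
of their $k$'s, while the corresponding combination of the $a$'s is smaller
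than that of the $b$'s. In general position this requires two crossing
chords. Since (\ref{long}) fails, their end points are ordered as
$\ell_\alpha<k_\beta<\ell_\gamma<k_\delta$. So there are $c_i>0$ with
$$c_1\ell_\alpha+c_3\ell_\gamma=c_2k_\beta+c_4k_\delta,\qquad
c_1a_\alpha+c_3a_\gamma<c_2b_\beta+c_4b_\delta .$$

If $[\ell_\alpha,\ell_\beta]$ met $[k_\alpha,k_\beta]$, one would have
$k_\alpha<\ell_\beta<k_\beta<\ell_\gamma$. If $[\ell_\gamma,\ell_\delta]$
met $[k_\gamma,k_\delta]$, one would have
$k_\beta<\ell_\gamma<k_\gamma<\ell_\delta$. Both patterns are excluded, so
$f$ vanishes in $W'_{\alpha\beta}$ and $W'_{\gamma\delta}$ by Lemma
\ref{rule}. These two sets meet: the displayed relation is the only one
between the four normals, so the system
$$\ell_\alpha x-a_\alpha=\ell_\gamma x-a_\gamma=b_\beta-k_\beta x
=b_\delta-k_\delta x=t$$
is solvable for some $t>0$. The closures of $W_{\alpha\beta}$ and
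$W_{\gamma\delta}$ are disjoint. Lemmas \ref{exchange} and \ref{split},
applied to these two wedges, give $f=0$.

\medskip\noindent
(ii) Choose coordinates such that the circle is $t\mapsto n(t)$. Translate
the member with normals $(n(t_1),n(t_2))$, $t_1<t_2$, to the position
\begin{equation}\label{cubic}
W(n(t_1),-2t_1^3;\,n(t_2),-2t_2^3).
\end{equation}
Suppose $x\in K$. At the four increasing points in (\ref{long}), the cubic
polynomial $t\mapsto2t^3+n(t)x$ is then $\geq0$, $\leq0$, $\geq0$, $\leq0$.
Its third divided difference at these points is therefore $\leq0$, whereas
it equals $2$. So $K=\emptyset$.

Now put
$$\Psi:=\lambda z^3+3i\kappa z^2
=\frac{p_2^3+3\kappa^2p_2-2i\kappa^3}{\lambda^2},\qquad M:=e^{-i\Psi}.$$
On both sheets of the real shell, $\im\Psi<0$ and
$\Psi(-p)=-\ov{\Psi(p)}$. So $0<|M|\leq1$ and $M(-p)=\ov{M(p)}$.

Let $y$ be the point of the edge of (\ref{cubic}) that lies in the span of
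its normals. Then $py=-t_1^3\zeta-t_2^3\zeta'$, so
$$Me^{-ipy}=e^{-i\Psi_0},\qquad
\Psi_0:=\Psi-t_1^3\zeta-t_2^3|c|^2/\zeta .$$
Fix $p_\perp$. By (\ref{finite}), $\Psi_0$ is rational in $\zeta$. It is
finite at $\infty$ and at $0$, where $z$ takes the values $t_1$ and $t_2$.
Its only pole is $-\bar c$, which lies in the upper half plane. On the real
axis $\im\Psi_0=\im\Psi\leq0$. By the maximum principle, $\im\Psi_0\leq0$
in the whole lower half plane. Hence $Me^{-ipy}$ is admissible. By Lemma
\ref{mult} (ii) and (G2), the translates $W_\nu^\eps$ have both properties
for small $\eps$.

\medskip\noindent
(iii) Consider the wedges
$$W(n(\pm{\bf e}_3),0;\,n_\infty,0),\qquad
W(n_\infty,1;\,n(\pm{\bf e}_2),1).$$
They form a pencil whose normals span four dimensions. The closures of the
first two force $x_0\leq0$, and those of the last two force $x_0\geq1/2$.
So $K=\emptyset$.

Put $M:=\exp(ip_2^2/2\lambda)$ and use (\ref{infinite}). For the first two
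wedges, $M=\exp(iq_2^2/2\zeta)$, which is admissible. For the last two,
$p_2=q_2\pm\lambda$, and the point
$y=\frac12(n_\infty+n(\pm{\bf e}_2))$ lies on the edge and satisfies
$py=\frac12(\lambda+\zeta)$. So
$$Me^{-ipy}=\exp\Big(\pm iq_2-\frac{i\zeta}2
\Big(1-\frac{q_2^2}{|{\bf q}|^2+m^2}\Big)\Big),$$
which is admissible as well. One concludes as in (ii).
\Halmos

Taking $(t_1,t_2)=(1,2),(3,4),(5,6)$ in (\ref{cubic}), and enlarging the
wedges slightly, gives the three wedges announced in the Introduction, in
every dimension $s\geq2$.

\subsection{Nonempty intersections and localization regions}
\label{nonempty}

If $K$ is not empty, one would like the intersection of the algebras to
depend on $K$ alone:
\begin{equation}\label{IP}
\bigcap_\nu\dA(W_\nu)''=\bigcap_{\ov W\supset K}\dA(W)''.
\end{equation}
This is the {\em intersection property} of Brunetti, Guido and Longo
\cite{BGL02}. Under (E) and (F), Theorem 3.2.3 and Proposition 3.2.5 of
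\cite{Kuc00} give its analogue for local observables.

\subsubsection{Theorem (intersection theorem)}\label{inter}
\begin{stm}
(i) If $\dA$ satisfies (E) and (F), then (\ref{IP}) holds for every regular
family.

(ii) For a finite family with $\bigcap_\nu W_\nu\neq\emptyset$, the
following are equivalent:

\quad(a) (\ref{IP}) holds for all nets satisfying (A)--(F);

\quad(b) (\ref{IP}) holds for the free field $\dA_0$;

\quad(c) the family is regular, or all its edges are parallel.
\end{stm}
{\bf Proof.} (i) By Theorem \ref{main} we may assume $K\neq\emptyset$. Let
$A\in\bigcap_\nu\dA(W_\nu)''$ and $K\subset\ov W$. Fix $\eps>0$ and put
$\dB(x):=\dA(x+P_\eps')'$. If $x\in(W_\nu^\eps)'$ for some $\nu$, then $A$
commutes with $\dB(x)$. Theorem \ref{support} therefore gives
\begin{equation}\label{weak}
\langle\gO,[A,B]\gO\rangle=0\qquad\mbox{for }B\in\dB(x),\
x\notin K^\eps+\ov V.
\end{equation}

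By (G2), $K^\eps$ lies in the closure of $X:=W^{c\eps}=W(\ell,a;k,b)$.
There is a $\nu$ with $k_\nu\neq\ell$. Otherwise $x-t\ell\in K$ whenever
$\ell x\geq\max b_\nu$ and $t$ is large, and $\ell$ would be unbounded
above on $K$. The open set
$$Z:=X'\cup W'(\ell,a;k_\nu,b_\nu-\eps)\cup(W_\nu^\eps)'$$
is spacelike to $K^\eps$, and it is connected by (G1).

We now use the argument of Lemma 2.2.1 in \cite{Kuc00}. Let $x,y\in Z$ be
such that $O:=(x+P_\eps)\cap(y+P_\eps)$ is nonempty, and suppose that $A$
commutes with $\dB(x)$. For $B\in\dB(y)$ and
$C_1,C_2\in\dA(O)\subset\dB(x)\cap\dB(y)$, equation (\ref{weak}) yields
$$\langle C_1\gO,[A,B]C_2\gO\rangle=\langle\gO,[A,C_1^*BC_2]\gO\rangle=0.$$
By (D), $A$ commutes with $\dB(y)$. So commutativity spreads from
$(W_\nu^\eps)'$ to all of $Z$, and (F) gives $A\in\dA(X')'$. The wedge $X$
is a translate of $W$ by a vector that tends to $0$ with $\eps$. As $U$ is
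continuous, $A\in\dA(W')'=\dA(W)''$.

\medskip\noindent
(ii) Assume (c). For regular families, (a) is part (i). If all edges are
parallel, the family consists of at most two classes of translates. Each
class is regular, so by (i) it may be replaced by its intersection, which
is a wedge. Every wedge whose closure contains $K$ contains one of these
intersections. So (a) holds here too. Clearly (a) implies (b).

Now suppose that (c) fails. We find a multiplier $M$ that is admissible for
all $(\ell_\rho,k_\rho)$, but has a pole in the lower half plane in the
coordinates of some $W_{\mu\nu}$.

If the family is a pencil with common normal $n$, there are $\mu,\nu$ such
that $n,\ell_\mu,k_\nu$ are distinct, since the edges are not all parallel.
Choose coordinates with $n=n_\infty$, $\ell_\mu=n(t_1)$ and $k_\nu=n(t_2)$,
where $t_1,t_2$ are real. By (\ref{infinite}) and (\ref{finite}),
$M:=i/\lambda$ has both properties.

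If the family is a spiral, let $n_\infty$ be the point in the definition,
and put $M:=z$. A member with normals $(n(t_1),n(t_2))$ has $t_1<t_2$, so
$z$ is admissible for it by (\ref{finite}) and $\kappa\geq m$. For a member
with normals $n(t)$ and $n_\infty$, in either order,
$z=t+(q_2-i\kappa)/\lambda$ is admissible by (\ref{infinite}). But some arc
$(\ell_\mu,k_\nu)$ contains $n_\infty$. For this pair $t_1>t_2$, so the
pole of $z$ lies in the lower half plane.

In both cases the pole depends continuously on $p_\perp$. Choose a real
$g\in C_c^\infty(\bigcap_\rho W_\rho)$ such that $\hat g$ does not vanish
at the pole for one value of $p_\perp$. Any $g\geq0$, $g\ne0$, of small
enough support will do. Then $M\hat g$ has a pole for an open set of
$p_\perp$, so $M\hat g\notin H(W_{\mu\nu})$. By Lemma \ref{mult} (i), it
lies in all $H(W_\rho)$. Its Weyl operator violates (\ref{IP}).
\Halmos

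For any bounded operator $A$, put $L(A):=\bigcap\{\ov W:A\in\dA(W)''\}$.
For local $A$ this is the localization region of \cite{Kuc00}. The next
statement extends its basic properties to nonlocal operators. For $s\geq3$
it covers all operators localized in spacelike cones.

\subsubsection{Corollary}\label{region}
\begin{stm}
Assume (E) and (F). Let $A$ be local, or let $A\in\dA(W_1)''\cap\dA(W_2)''$
for two wedges with four independent normals. Then for every wedge $W$,
$$A\in\dA(W)''\quad\Longleftrightarrow\quad L(A)\subset\ov W,$$
and $L(A)$ is nonempty unless $A\in\cid$.
\end{stm}
{\bf Proof.} The operator $A$ belongs to the algebras of a family of type
(R1) or (R2). The intersection $K_0$ of its closures lies in the future of
one spacelike hyperplane and in the past of another.

Let $L(A)\subset\ov W$, and let $Q$ be a double cone with
$\ov Q\subset W'$. The set $K_0\cap(\ov Q+\ov V)$ is compact and disjoint
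from $L(A)$. So one can add finitely many wedges whose algebras contain $A$
and obtain a regular family with $K$ spacelike to $Q$. By (G3) and Theorem
\ref{inter} (i), $A\in\dA(Q)'$. Every bounded subregion of $W'$ lies in
such a $Q$ after an arbitrarily small translation. Hence
$A\in\dA(W')'=\dA(W)''$. The converse holds by definition.

If $L(A)$ is empty, $A$ thus lies in all wedge algebras, and Theorem
\ref{main} applies.
\Halmos

\subsection{A net whose localization prescriptions are not local}
\label{nonlocal}

Proposition 3.2.1 of \cite{Kuc00} introduces several localization regions
for a local observable $A$. All of them, including $L(A)$, are contained in
$${\bf L}^\K(A):=\bigcap\{\ov Q:\ Q\mbox{ a double cone},\ A\in\dA(Q)''\}.$$
The next theorem shows that without (F), none of these prescriptions has to
be local. Fix a spacelike unit vector $e$.

\subsubsection{Theorem}\label{counter}
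\begin{stm}
For every $s\geq2$ there is a Poincar\'e covariant net with a mass gap that
satisfies (A)--(E) and Haag duality for double cones, and that has the
following property. For each $\delta>0$ there are local unitaries $A_0$ and
$A_1$ with
$${\bf L}^\K(A_0)\subset P_\delta,\qquad{\bf L}^\K(A_1)\subset e+P_\delta,
\qquad A_0A_1=-A_1A_0.$$
\end{stm}
The net is built from free fields with an internal space that carries two
different position operators. Each lightlike direction uses one of them to
decide where a test function is localized. Covariance is obtained from the
regular representation of the Lorentz group. Infinite multiplicities of
this kind are known from counterexamples to the Bisognano-Wichmann property
(see \cite{Mor18}).

\medskip\noindent
{\bf Proof.} {\em Step 1: the internal space.} Let $\mathfrak k$ be the
real Sobolev space $H^1[0,1]$ with the norm
$$\|v\|^2=\int_0^1(v'+v)^2dt+2v(0)^2=\int_0^1(v'-v)^2dt+2v(1)^2.$$
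The maps $J_0v:=(v'+v,\sqrt2\,v(0))$ and $J_1v:=(v'-v,\sqrt2\,v(1))$
identify $\mathfrak k$ isometrically with $L^2([0,1],dt+\delta_j)$,
$j=0,1$, where $\delta_j$ is the point mass at $j$. Let $X_j$ be
multiplication by $t$ in the picture $J_j$. Two properties will be used.
First, if $v$ is supported in a closed interval, so are $J_0v$ and $J_1v$.
Second, $v_0(t):=\exp(-t)$ and $v_1(t):=\exp(t)$ satisfy
\begin{equation}\label{eigen}
X_0v_0=0,\qquad X_1v_1=v_1,\qquad\langle v_0,v_1\rangle=2.
\end{equation}

\medskip\noindent
{\em Step 2: the net.} Let $G$ be the proper orthochronous Lorentz group
with its Haar measure. It acts on $S$. Let $S_0$ and $S_1$ be opposite open
hemispheres of $S$, and let $\tau$ be the indicator function of $S_1$.

Let $\D$ be the real space of compactly supported
$F\in L^2(G\times\Rd;\mathfrak k)$ all of whose $x$-derivatives are in
$L^2$. By $\supp F$ we mean the projection of the support to $\Rd$. Fourier
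transformation in $x$ and restriction to the mass shell give a vector
$\hat F$ in the one-particle space
$\mathfrak H:=L^2(G;\mathfrak h\otimes\mathfrak k)$. The Poincar\'e group
acts by
$$((a,\Lambda_0)F)(\Lambda,x):=F(\Lambda_0^{-1}\Lambda,\Lambda_0^{-1}(x-a)).$$
This induces a unitary representation of mass $m$ on $\mathfrak H$, whose
translations we also denote by $U$.

For $n\in S$ define a bijection $T_n$ of $\D$ by
$$(T_nF)(\Lambda,x,t):=F(\Lambda,x-t\Lambda e,t)\qquad
\mbox{in the picture }J_j,\ j=\tau(\Lambda^{-1}n).$$
On $\mathfrak H$ it acts as the unitary $\exp(i(p\cdot\Lambda e)X_j)$,
which commutes with $U$. One has
$T_{\Lambda_0n}\circ(a,\Lambda_0)=(a,\Lambda_0)\circ T_n$. If $F$ vanishes
for $\Lambda$ outside a compact set $C\subset G$, then
\begin{equation}\label{spread}
\supp T_n^{\pm1}F\subset\supp F\pm Y_C,\qquad
Y_C:=\{t\Lambda e:0\leq t\leq1,\ \Lambda\in C\}.
\end{equation}

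For a double cone $Q$ with tips $q_\pm$, let $\D(Q)$ consist of all
$F\in\D$ such that
$$nq_-<nx<nq_+\qquad\mbox{for all }n\in S\mbox{ and }x\in\supp T_nF.$$
These real spaces increase with $Q$ and are Poincar\'e covariant. On the
Fock space over $\mathfrak H$, let $\dA(O)$ be the von Neumann algebra
generated by the $e^{i\Phi(\hat F)}$ with $F\in\D(Q)$, $Q\subset O$.
Isotony, covariance, the spectrum condition, the mass gap and the
uniqueness of the vacuum are immediate.

We need the following observation for $W=W(\ell,a;k,b)$.
\begin{quote}
$(*)$ Let $F\in\D$. Suppose that $\supp T_nF$ lies in a fixed compact
subset of $\{\ell x<a\}$ for all $n$ near $\ell$, and in a fixed compact
subset of $\{kx>b\}$ for all $n$ near $k$. Then $F\in\D(Q)$ for some double
cone $Q\subset W$.
\end{quote}
To see this, take $y$ on the edge of $W$, and let $Q\subset W$ have the
tips $q_+=y+r\ell$ and $q_-=y-rk$. Let $x\in\supp T_nF$. For $n$ in a
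neighbourhood of $\ell$ one has $nx<ny\leq nq_+$. For all other $n$, the
product $n\ell$ has a positive lower bound, while $nx$ is uniformly bounded
by (\ref{spread}). So $nx<nq_+$ for all $n$ once $r$ is large. The lower
tip is treated in the same way.

\medskip\noindent
{\em Step 3: locality.} Let $F_i\in\D(Q_i)$, with $Q_1$ spacelike to $Q_2$.
By (G3) and a translation, we may assume $Q_1\subset W=W(\ell,0;k,0)$ and
$Q_2\subset W'$. The commutator function
$$f(x):=\im\langle\hat F_1,U(x)\hat F_2\rangle$$
does not change if the same $T_n$ is applied to both vectors. The supports
of $T_\ell F_1$ and $T_\ell F_2$ are compact subsets of $\{\ell x<0\}$ and
$\{\ell x>0\}$. So $f$ vanishes in $W'(\ell,0;k,-r)$ for large $r$, by
locality of the free field. Using $T_k$, one finds that $f$ vanishes in
$W'(\ell,r;k,0)$ as well. By Lemma \ref{exchange} it vanishes in $W'$, and
by continuity $f(0)=0$.

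\medskip\noindent
{\em Step 4: the Reeh-Schlieder property.} Fix $\eps>0$ and a compact set
$C\subset G$. Choose $d>0$ such that $t\Lambda e\in P_\eps$ for
$|t|\leq d$ and $\Lambda\in C$. Let $v\in\mathfrak k$ be supported in
$[t_0-d,t_0+d]$. For real $\chi\in L^2(C)$ and $g\in C_c^\infty(P_\eps)$
put
$$F(\Lambda,x):=\chi(\Lambda)\,g(x+t_0\Lambda e)\,v.$$
By the first property in Step 1, $\supp T_nF\subset P_{2\eps}$ for every
$n$. So $F\in\D(P_{2\eps})$. The vectors
$\hat F=\exp(-it_0\,p\cdot\Lambda e)\,\chi\,\hat g\,v$ are total in
$L^2(C;\mathfrak h)\otimes v$. By a partition of unity, the permitted $v$
span $\mathfrak k$ as $t_0$ varies. Since $C$ is arbitrary, the image of
$\D(P_{2\eps})$ is total in $\mathfrak H$. This proves (D) and the
cyclicity in (C).

\medskip\noindent
{\em Step 5: wedge duality.} Let $N(W)$ be the closed real span of all
$\hat F$ with $F\in\D(Q)$, $Q\subset W$. We have to show $N(W')'=N(W)$, and
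may assume $W=W(\ell,0;k,0)$. Step 3 gives one inclusion. The other one
says that
$$\im\langle\xi,\eta\rangle=0\qquad\mbox{for all }\xi\in N(W')',\
\eta\in N(W)'.$$

All these spaces are invariant under multiplication by indicator functions
of $\Lambda$. The set of $\Lambda$ for which $\Lambda^{-1}\ell$ and
$\Lambda^{-1}k$ both lie in $S_0\cup S_1$ is open and has full measure. So
we may assume that $\xi$ and $\eta$ vanish outside a compact subset $C$ of
it. Over $C$, one has $T_n=T_\ell$ for $n$ near $\ell$, and $T_n=T_k$ for
$n$ near $k$.

Let $r$ bound $|\ell x|$ and $|kx|$ on $Y_C-Y_C$. If $F\in\D$ is supported
in $C\times W(\ell,0;k,r)$, then $T_\ell^{-1}\hat F\in N(W)$ by
(\ref{spread}) and $(*)$. So $\im\langle\hat F,T_\ell\eta\rangle=0$. Expand
with respect to an orthonormal basis of the real space
$L^2(C;\mathfrak k)$. By wedge duality of the free field, all components of
$T_\ell\eta$ lie in $H(W'(\ell,0;k,r))$. In the same way, all components of
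$T_\ell\xi$ lie in $H(W(\ell,0;k,-r))$.

The commutator function $\im\langle\xi,U(x)\eta\rangle$ therefore vanishes
in $W'(\ell,0;k,-2r)$. The same argument with $T_k$ shows that it vanishes
in $W'(\ell,2r;k,0)$. By Lemma \ref{exchange} it vanishes in $W'$, hence at
$x=0$. This proves (E).

\medskip\noindent
{\em Step 6: the two observables.} For $j=0,1$ fix a basis $E_j\subset S_j$
of $\Rd$. Given $\eps>0$, choose a real $\chi\neq0$ in $C_c(G)$, supported
so close to the identity that
$$\Lambda^{-1}E_j\subset S_j\quad(j=0,1),\qquad\Lambda e\in e+P_\eps$$
for all $\Lambda$ in its support. For real $g_j\in C_c^\infty(P_\eps)$ put
$F_j:=\chi\,g_j\,v_j$ and $A_j:=e^{i\Phi(\hat F_j)}$. By (\ref{eigen}), for
all $n$ near $E_j$,
$$(T_nF_j)(\Lambda,x)=\chi(\Lambda)\,g_j(x-j\Lambda e)\,v_j.$$
This function has compact support in $je+P_{2\eps}$. For distinct
$\ell,k\in E_j$, observation $(*)$ gives a double cone
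$Q\subset je+W(\ell,2\eps;k,-2\eps)$ with $A_j\in\dA(Q)$. So $A_j$ is
local, and
$${\bf L}^\K(A_j)\subset je+\{x:|nx|\leq2\eps\mbox{ for all }n\in E_j\}.$$
For small $\eps$ this set lies in $je+P_\delta$. On the other hand,
$$\im\langle\hat F_0,\hat F_1\rangle
=2\|\chi\|_2^2\,\im\langle\hat g_0,\hat g_1\rangle.$$
Let $\hat g_0\neq0$, and let $g_1$ be a real multiple of $\partial_0g_0$.
Then this number can be given any real value, and for a suitable value the
Weyl operators $A_0$ and $A_1$ anticommute.

\medskip\noindent
{\em Step 7: Haag duality.} Replace each double cone algebra by
$\bigcap_{W\supset Q}\dA(W)''$, and generate the algebras of other regions
from those of double cones. The wedge algebras do not change. By (E) and
(G3), the new net is local and satisfies $\dA(Q')'=\dA(Q)$. The other
properties persist, and the regions ${\bf L}^\K(A_j)$ can only shrink.
\Halmos

\section{Conclusion}

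In the empty-intersection theorem, locality of the observable can be
replaced by a condition on the directions of the wedges. For families in
general position, Theorem \ref{sharp} gives the exact condition. What is
not determined here is which pencils and spirals with some
$\ell_\mu=k_\nu$ admit counterexamples with $K=\emptyset$. For finitely
many wedges with a common point, Theorem \ref{inter} leaves no case open.
Theorem \ref{counter} shows that the criterion in Kuckert's
nonempty-intersection theorem can fail, so wedge additivity cannot be
omitted from his sufficient condition or from Corollary \ref{region}.

Besides \cite{Kuc00}, the closest earlier work is that of Thomas and
Wichmann, for which we rely on the account in \cite{Kuc00}. In 1+3
dimensions, a support theorem of theirs \cite{TW98a} gives another proof of
Kuckert's theorem, and \cite{TW98b} contains a commutation result under
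additivity. Both applications concern local observables, whose commutator
functions vanish in the causal complement of a double cone.

Brunetti, Guido and Longo \cite{BGL02} raised the question of the
intersection property for nets defined by modular localization, and proved
it for wedges and spacelike cones. Theorem \ref{inter} shows that it does
not extend to all convex causally complete regions, even for the massive
scalar representation. The counterexamples of Theorem \ref{sharp} also bear
on Haag's proposal (\cite{Haa92}, Sect.~III.4.2) that a net should be a
lattice homomorphism: for the free field, this already fails for the
intersection of three wedges.

\begin{thebibliography}{99}

\bibitem{Ara63a} H. Araki: A generalization of Borchers theorem. Helv.
Phys. Acta {\bf 36} (1963), 132--139.

\bibitem{Ara63b} H. Araki: A lattice of von Neumann algebras associated
with the quantum theory of a free Bose field. J. Math. Phys. {\bf 4}
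(1963), 1343--1362.

\bibitem{BW75} J. J. Bisognano, E. H. Wichmann: On the duality condition
for a Hermitian scalar field. J. Math. Phys. {\bf 16} (1975), 985--1007.

\bibitem{Bor61} H.-J. Borchers: \"Uber die Vollst\"andigkeit
lorentzinvarianter Felder in einer zeitartigen R\"ohre. Nuovo Cimento {\bf
19} (1961), 787--793.

\bibitem{BGL02} R. Brunetti, D. Guido, R. Longo: Modular localization and
Wigner particles. Rev. Math. Phys. {\bf 14} (2002), 759--785;
math-ph/0203021.

\bibitem{Dys58} F. J. Dyson: Integral representations of causal
commutators. Phys. Rev. {\bf 110} (1958), 1460--1464.

\bibitem{Haa92} R. Haag: {\em Local Quantum Physics}. Springer, Berlin,
1992.

\bibitem{Kuc00} B. Kuckert: Localization regions of local observables.
Commun. Math. Phys. {\bf 215} (2000), 197--216; math-ph/0002040.
Statements are numbered as in the preprint.

\bibitem{Lan69} L. J. Landau: A note on extended locality. Commun. Math.
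Phys. {\bf 13} (1969), 246--253.

\bibitem{LW11} R. Longo, E. Witten: An algebraic construction of boundary
quantum field theory. Commun. Math. Phys. {\bf 303} (2011), 213--232.

\bibitem{Mor18} V. Morinelli: The Bisognano-Wichmann property on nets of
standard subspaces, some sufficient conditions. Ann. Henri Poincar\'e {\bf
19} (2018), 937--958; arXiv:1703.06831.

\bibitem{TW97} L. J. Thomas, E. H. Wichmann: On the causal structure of
Minkowski spacetime. J. Math. Phys. {\bf 38} (1997), 5044--5086.

\bibitem{TW98a} L. J. Thomas, E. H. Wichmann: On a class of distributions
of interest in quantum field theory. J. Math. Phys. {\bf 39} (1998).

\bibitem{TW98b} L. J. Thomas, E. H. Wichmann: Standard forms of local nets
in quantum field theory. J. Math. Phys. {\bf 39} (1998).

\end{thebibliography}

\end{document}
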